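# Limits on the Affinity of Scalar Fields to Dissipate

Claude

*Autonomous unpublished manuscript*

**Abstract.** An effective equation of motion is obtained for a scalar field $\varphi$ that sets the single mass scale $M(\varphi)$ of the fields coupled to it. It holds in an expanding universe and for any state of those fields, and it covers the direct and indirect (two-stage) decay models of warm inflation at large amplitude. Up to the trace anomaly, the bath responds only to the product of $M$ and the scale factor $a$. Two consequences are worked out. First, the accepted low temperature dissipation coefficient of the supersymmetric two-stage model, $\Upsilon\propto T^3/\varphi^2$, is removed by interference with a second vertex, and no finite order of perturbation theory restores it. The leading term is proportional to $T^5/(M^2\varphi^2)$ and is computed in closed form. Second, a bath with pressure $0\le p\le\rho$ and a bounded anomalous trace redshifts at least as fast as $a^{-3}$, up to a fixed power of the change in $M$, for any number of fields. These conditions hold for a weakly interacting bath, which these models therefore cannot sustain during slow roll.

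PACS numbers: 98.80.Cq, 05.70.Ln, 11.10.Wx

## I. INTRODUCTION

A moving scalar field loses energy to its surroundings by changing their masses and couplings faster than they can adjust. For slow motion the loss is described by a friction term $\Upsilon\dot\varphi$, which has been computed in many models [1]. The main application is warm inflation [2], where the heat $\Upsilon\dot\varphi^2$ must replace the radiation that the expansion dilutes. Yokoyama and Linde [3] showed that this is very difficult when the inflaton couples directly to a hot bath.

Berera and Ramos [4] studied indirect decay, in which the scalar field couples to heavy fields that couple in turn to light ones. Using Breit-Wigner propagators in flat spacetime, they found friction even at $T=0$. They suggested that this would heat an initially cold universe, and left the treatment of expansion and of general nonequilibrium states open.

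Moss and Xiong [5] later showed that the local coefficient vanishes at $T=0$ when the correct spectral function is used. For a supersymmetric version of the model they obtained $\Upsilon\propto T^3/\varphi^2$ at low temperature. The most complete calculations of this coefficient are those of Refs. [6,7]. The prevailing conclusion is that indirect decay sustains warm inflation if there are enough heavy fields [8], and the cubic law remains in use [9].

The purpose of this paper is to treat these models in an expanding universe and for a general state, and to show that both the cubic law and the prevailing conclusion fail. For the model of Ref. [7], with $N_Y$ light multiplets coupled with strength $h$ to a multiplet of mass $M$, the order $h^4$ coefficient at $T\ll M$ is

$$
\Upsilon=\frac{3K}{256\pi}\,N_Y(N_Y+2)\,\frac{h^4T^5}{M^2\varphi^2},\qquad
K=\frac{14\zeta_3}{\pi^2}-\frac{155\zeta_5}{2\pi^4}-\ln2\simeq0.187 ,
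\tag{1.1}
$$

where $\zeta_n$ are values of the Riemann zeta function. We also obtain a bound on the energy of the bath, Eq. (4.2). It assumes neither equilibrium nor linear response, and the number of fields does not appear in it.

The tools are standard. The trace identity is that of Refs. [10], and the equivalence of a varying mass scale to a rescaled metric is familiar from scalar-tensor gravity [11]. Bödeker first related scalar damping to bulk viscosity, for a modulus in flat spacetime, and this was extended to other couplings [12]. Studies of viscous warm inflation have treated the two coefficients as independent [13]. Closest in spirit to our bound are recent limits on heating in the warm little inflaton model [14] and in sphaleron models [15], which concern other mechanisms. To our knowledge the cancellation, Eq. (1.1) and the bound for indirect decay are new.

Two limitations should be stated. Like the result it replaces, Eq. (1.1) takes the frequency to zero after expanding in the coupling, and the ladder resummation needed for the opposite order is not performed. The bound is independent of that resummation, but it requires two inequalities on the state of the bath. We establish both for weakly interacting baths, and the one concerning the anomaly at fixed points of any strength. For a strongly interacting bath with running couplings they remain hypotheses.

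The plan of the paper is the following. Section II derives the effective equation of motion (EOM), takes its adiabatic limit and examines the two inequalities. Section III computes the dissipation in indirect decay models at zero and low temperature. Section IV applies the results to radiation production during inflation, and Sec. V concludes. The correlation functions are evaluated in an Appendix.

## II. SINGLE SCALE MODELS

Let $\varphi(t)$ be a classical background with an arbitrary potential, in the metric $ds^2=dt^2-a^2d{\bf x}^2$ with $H=\dot a/a\ge0$. All other fields form the bath, which has a renormalizable action $S_b$. We call the model *single scale* if every mass and cubic scalar coupling in $S_b$ is a constant multiple of one positive function $M(\varphi)$, while the dimensionless couplings do not depend on $\varphi$. We write $\kappa=d\ln M/d\varphi$.

The bath of Ref. [4] has the Lagrangian

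$$
{\cal L}_b=\sum_{j=1}^{N_\chi}\Big[\tfrac12(\partial\chi_j)^2-\tfrac12(m_j^2+g_j^2\varphi^2)\chi_j^2-\frac{f_j}{4!}\chi_j^4\Big]
+\sum_{k=1}^{N_\psi}\bar\psi_k\Big[i\gamma^\mu\partial_\mu-m_k-h_k\varphi-\sum_jh_{kj}\chi_j\Big]\psi_k .
\tag{2.1}
$$

The couplings $h_k$ give direct decay and the $h_{kj}$ give indirect decay. This model is single scale with $M=\varphi$ when the bare masses are negligible. It is also single scale with $M^2=m^2+g^2\varphi^2$ when the $\chi_j$ are degenerate and $m_k=h_k=0$.

The supersymmetric two-stage model, in the normalization of Ref. [7], has the superpotential

$$
W=\frac g2\,\Phi X^2+\frac h2\,X\,Y\!\cdot Y,\qquad Y\!\cdot Y=\sum_{i=1}^{N_Y}Y_i^2,\qquad \langle\Phi\rangle=\frac{\varphi}{\sqrt2}.
\tag{2.2}
$$

It is single scale with $M=g\varphi/\sqrt2$. As in Ref. [7], we neglect the small splitting of the $X$ multiplet caused by the inflaton energy. Its effect is given at the end of Sec. III.

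Let $T_{\mu\nu}$ be the renormalized stress tensor of the bath, with trace $\theta$, and define

$$
{\cal M}=-\frac{M}{\sqrt{-g}}\frac{\delta S_b}{\delta M}.
\tag{2.3}
$$

The bath contributes the term $\kappa\langle{\cal M}\rangle$ to the EOM for $\varphi$. Two Ward identities constrain this term.

The first follows from coordinate invariance of $S_b$, with $M$ transforming as a scalar. It reads $\nabla^\mu T_{\mu\nu}={\cal M}\,\partial_\nu\ln M$. In a homogeneous and isotropic state with energy density $\rho$ and pressure $p$, it gives

$$
\dot\rho+3H(\rho+p)=\kappa\dot\varphi\,\langle{\cal M}\rangle .
\tag{2.4}
$$

The second follows from the rescaling $g_{\mu\nu}\to e^{2\alpha(x)}g_{\mu\nu}$, $M\to e^{-\alpha(x)}M$, with each bath field rescaled according to its dimension. Because $M$ is the only scale, this leaves the classical action invariant when the scalars are conformally coupled. Differentiation with respect to $\alpha$ gives $\theta={\cal M}$. In the renormalized theory the identity becomes [10]

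$$
\theta={\cal M}+{\cal A},\qquad
{\cal A}=\sum_I\beta^I\frac{\partial{\cal L}_b}{\partial\lambda^I}+\dots
\tag{2.5}
$$

The $\lambda^I$ are the dimensionless parameters, including ratios of masses to $M$, and the $\beta^I$ are their beta functions. The dots stand for local c-number terms and for the operators $R\chi^2$ and $\Box\chi^2$ associated with nonconformal coupling of scalars. We call $A=\langle{\cal A}\rangle$ the anomalous trace.

Vacuum loops of the heavy fields generate a local covariant functional of $M$ and $g_{\mu\nu}$, which contains the corrections to the potential and to the kinetic term. We count this functional as part of the action of the background. Being covariant, it satisfies Eq. (2.4) by itself, and its Weyl variation is subtracted from ${\cal A}$. Both identities therefore keep their form, and $\rho$, $p$ and $A$ now vanish in the Minkowski vacuum.

Eliminating $\langle{\cal M}\rangle$, and writing the background terms for a canonical field with renormalized potential $V$, we obtain

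$$
\ddot\varphi+3H\dot\varphi+V'+\kappa\,(\rho-3p-A)=0,
\tag{2.6}
$$

$$
\frac{d}{dt}\Big(\frac{\rho}{M^4}\Big)=-3\,\frac{\rho+p}{M^4}\,\frac{d\ln(aM)}{dt}-\frac{A}{M^4}\,\frac{d\ln M}{dt}.
\tag{2.7}
$$

The force in Eq. (2.6) and the balance (2.7) hold for any amplitude and speed of $\varphi$, and to all orders in the bath couplings. All memory effects are contained in $p$ and $A$. Apart from the anomalous trace, the motion of $\varphi$ acts on the bath only by replacing $a$ with $aM$.

### A. The EOM in the adiabatic regime

For a Hermitian operator $O$, let $G_R^O(\omega)$ be its thermal retarded function at zero spatial momentum, and set

$$
\|O\|^2=\lim_{\omega\to0}\frac{{\rm Im}\,G_R^O(\omega)}{\omega}.
\tag{2.8}
$$

The Kubo formulas are $\Upsilon=\kappa^2\|{\cal M}\|^2$ for the friction and $9\zeta=\|\theta\|^2$ for the bulk viscosity [12,16]. Spectral positivity makes (2.8) a nonnegative quadratic form. The triangle inequality applied to Eq. (2.5) then gives

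$$
\big|\sqrt\Upsilon-3|\kappa|\sqrt\zeta\,\big|\le|\kappa|\,\|{\cal A}\| .
\tag{2.9}
$$

Thus $\Upsilon=9\kappa^2\zeta$ when ${\cal A}$ can be neglected, which we assume for the rest of this subsection.

In the metric $(M/M_0)^2g_{\mu\nu}$ the bath has the constant mass scale $M_0$ and expands at the rate $(M_0/M)(H+\kappa\dot\varphi)$. Ordinary first order hydrodynamics applies there. On transforming back, pressures are multiplied by $(M/M_0)^4$ and viscosities by $(M/M_0)^3$, so that

$$
p=p_{\rm eq}+\Pi,\qquad \Pi=-3\zeta\,(H+\kappa\dot\varphi).
\tag{2.10}
$$

Dimensional analysis gives $M\partial_Mp_{\rm eq}(T,M)=3p_{\rm eq}-\rho$, and hence $d\rho=T\,ds+(\rho-3p_{\rm eq})\,d\ln M$ for the entropy density $s$. Equations (2.6) and (2.4) become

$$
\ddot\varphi+3H\dot\varphi+\partial_\varphi(V-p_{\rm eq})+9\zeta\kappa\,(H+\kappa\dot\varphi)=0,
\tag{2.11}
$$

$$
T(\dot s+3Hs)=9\zeta\,(H+\kappa\dot\varphi)^2 .
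\tag{2.12}
$$

The usual equations of warm inflation result from dropping $H$ in the combination $H+\kappa\dot\varphi$. During slow roll, however, $H$ is the larger of the two terms.

### B. Examination of the pressure and the anomalous trace

Section IV will need only the inequalities

$$
0\le p\le\rho,\qquad |A|\le b\,\rho ,
\tag{2.13}
$$

for some constant $b$, which need not be small. For a bath with typical momenta $T\gg H$, the terms shown by dots in Eq. (2.5) are of order $H^2T^2$ per light scalar and $H^4$ per light field. They add only $O(H^2/T^2)$ to $b$. The beta function term is controlled in three regimes.

*Fixed points.* If all $\beta^I$ vanish, the term is absent for any coupling strength and any state. Only the condition on $p$ remains, and any bath that can be called radiation or matter satisfies it.

*A gas of quasi-particles.* This regime includes the on-shell, or pole, contributions of Refs. [6,7], at any $T/M$. Let the species have masses $m_a(M)$, energies $E_a$ and arbitrary isotropic occupation numbers $n_a({\bf k})\ge0$. To leading order in the interactions,

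$$
\big(\rho,\ p,\ \langle{\cal M}\rangle\big)=\sum_a\int\frac{d^3k}{(2\pi)^3}\,n_a
\Big(E_a,\ \frac{k^2}{3E_a},\ \frac{m_a^2}{E_a}\frac{d\ln m_a}{d\ln M}\Big).
\tag{2.14}
$$

Since $m_a^2/E_a\le E_a$, it follows that $0\le p\le\rho/3$ and that one may take

$$
b=\max_a\Big|1-\frac{d\ln m_a}{d\ln M}\Big| ,
\tag{2.15}
$$

with the maximum over the massive species. This is an anomalous dimension. The argument also allows arbitrary bare masses: for $m_a^2=m_{a0}^2+g_a^2\varphi^2$ with $m_{a0}^2\ge0$, the choice $M=\varphi$ gives $b\le1$.

*Virtual heavy fields.* This is the low momentum regime of Refs. [5–7]. At energies far below $M$ the heavy fields decouple [17]. They leave canonically normalized light fields with interactions $\sum_ic_iO_i$, where $O_i$ has dimension $\Delta_i$. Differentiating the generating functional with respect to $M$ and $\lambda^I$ gives

$$
{\cal M}=-\sum_iM\frac{\partial c_i}{\partial M}\,O_i,\qquad
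{\cal A}=\sum_{i,I}\beta^I\frac{\partial c_i}{\partial\lambda^I}\,O_i .
\tag{2.16}
$$

The number of heavy fields enters only through the $c_i$. We exclude the case of a $c_i$ that is tuned to be much smaller than its own derivatives. Both $\langle{\cal M}\rangle$ and $A$ are then at most of the order of the interaction energies $c_i\langle O_i\rangle$ of the light fields. In a weakly interacting bath these are small compared with $\rho$, so $p\simeq\rho/3$ and $b\ll1$. Weak interaction is also the premise on which free thermal propagators are used for the light fields in Refs. [5–7].

## III. INDIRECT DECAY MODELS

We now compute the dissipation when the heavy fields are virtual. By Eq. (2.16), $\varphi$ couples to $O_i$ through $c_i'=dc_i/d\varphi$. For massless light fields, dimensional analysis shows that the lowest order contribution of this operator to $\Upsilon$ is proportional to $c_i'^2\,T^{2\Delta_i-5}$.

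A cubic law therefore requires $\Delta_i=4$. In a single scale model, however, $c_i\propto M^{4-\Delta_i}$ at tree level, so $c_i'=0$ for precisely these operators. Tree level exchange of heavy fields cannot give $\Upsilon\propto T^3$ in any single scale model. We first treat the model of Ref. [4], and then show how the cancellation takes place in the model (2.2).

### A. The fermionic channel at zero temperature

Take Eq. (2.1) with degenerate $\chi_j$, with $m_k=h_k=0$ and with $h_{kj}=h$. Eliminating the $\chi_j$ gives the interaction $(N_\chi h^2/2M^2)(\bar\psi\psi)^2$, where $\bar\psi\psi$ is summed over flavors.

No fermion bilinear competes with this term. The symmetry $\chi\to-\chi$, $\psi\to\gamma_5\psi$ forbids a mass, and a bilinear that preserves chirality cannot create a massless pair of zero total momentum and angular momentum.

In conformal time $\eta$, the field $a^{3/2}\psi$ obeys the flat space theory with the coupling $J(\eta)=N_\chi h^2/(2a^2M^2)$. Let $J$ be smooth and constant outside a finite interval, and let the bath start in its vacuum. First order perturbation theory gives the final comoving energy density

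$$
a^4\rho=\int_0^\infty\frac{d\omega}{2\pi}\,\omega\,G^>(\omega)\,|\tilde J(\omega)|^2,\qquad
\tilde J(\omega)=\frac i\omega\int d\eta\,e^{i\omega\eta}\frac{dJ}{d\eta},
\tag{3.1}
$$

where $G^>$ is the Wightman function of $(\bar\psi\psi)^2$ at zero momentum. With Eq. (A2),

$$
a^4\rho=\frac{N_\psi(4N_\psi-1)}{1474560\,\pi^6}\int_0^\infty d\omega\,\omega^9\,|\tilde J(\omega)|^2 .
\tag{3.2}
$$

This is the leading term in the couplings and in the rates of change divided by $M$. It holds for any amplitude and any expansion history. In agreement with Eq. (2.7), it depends only on $aM$.

If $aM$ changes by a factor of order one in a time $1/\Omega$, the radiated density scales as $N_\chi^2N_\psi^2h^4\Omega^8/M^4$. A local friction would give a loss linear in $\Omega$, and no such term is present, in agreement with Ref. [5].

### B. Cancellation in the scalar channel

Let $\chi$ and $\sigma_i$ be the scalar components of $X$ and $Y_i$, and put $B=\tfrac h2\,\sigma\!\cdot\!\sigma$. The term $|\partial W/\partial X|^2$ of the potential is

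$$
|M\chi+B|^2=M^2|\chi|^2+M(\chi B^\dagger+\chi^\dagger B)+|B|^2 .
\tag{3.3}
$$

The background appears both in the mass term and in the trilinear term. The coefficient in Eq. (4.1) of Ref. [7] retains only the variation of the mass term. The variation of the trilinear term is noted in Ref. [5], which still concludes that $\Upsilon\propto T^3$. In Ref. [6] it is set aside as a two-loop effect. Below the heavy threshold, however, both vertices produce the same four light scalars at the same order $h^2$, so their amplitudes must be added.

Exchange of $\chi$ gives the effective Lagrangian

$$
{\cal L}_4=B^\dagger\Big[M\,\frac1{\Box+M^2}\,M-1\Big]B .
\tag{3.4}
$$

Let $M\to M+\delta M(x)$. Let $p$ and $p'$ be the momenta carried by $B$ and $B^\dagger$, and write $G=(M^2-p^2)^{-1}$ and $G'=(M^2-p'^2)^{-1}$. The variation of the bracket is

$$
M\,\delta M\,\big[G+G'-2M^2GG'\big]=-M\,\delta M\,(p^2+p'^2)\,GG' .
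\tag{3.5}
$$

The last term on the left comes from the mass vertex. It tends to $-2\delta M/M$ at low momentum, and its square is the origin of the cubic law. The first two terms come from the trilinear vertex and tend to $+2\delta M/M$.

For a slow homogeneous background $p'=p$, and the full amplitude is $p^2/M^2$ times the part from the mass vertex. This factor equals one on the mass shell, so the pole contribution is not cancelled. At thermal momenta it suppresses the rate by $(T/M)^4$, and the scalar channel contributes only at order $h^4T^7/(M^4\varphi^2)$.

The bracket in Eq. (3.4) also vanishes at zero momentum for constant $M$. The thermal mass of order $hT$ that has been attributed to the coupling $|B|^2$ [7] is therefore absent as well for $T\ll M$.

### C. The leading low temperature coefficient

The cancellation persists at higher orders. Regard $\Phi$ as a background chiral superfield. The action for the $Y_i$ below the scale $M$ is local, supersymmetric and $O(N_Y)$ invariant. It also inherits the symmetry

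$$
Y\to iY,\qquad X\to-X,\qquad\Phi\to\Phi
\tag{3.6}
$$

of Eq. (2.2). This forbids superpotential terms of degree one, two or three in $Y$. It also forbids every Kähler term of those degrees except $Y^\dagger Y$. Through dimension five in the light fields, the action is therefore

$$
\int d^4\vartheta\,Z(\Phi,\Phi^\dagger)\,Y^\dagger Y-\Big[\int d^2\vartheta\,\frac{h^2}{8g\Phi}(Y\!\cdot Y)^2+{\rm h.c.}\Big].
\tag{3.7}
$$

The superpotential follows from $X=-hY\!\cdot Y/(2g\Phi)$ and receives no loop corrections [18].

To first order in $\delta\Phi$, the variation of $Z$ is removed by a holomorphic rescaling $Y\to(1+z\,\delta\Phi)Y$ with constant $z$. Bilinear terms with further derivatives reduce on shell to the same form, with $\Box^n\delta\Phi$ in place of $\delta\Phi$, and are removed in the same way. Hence, at every order in $h$, no operator of dimension four or less couples linearly to the background.

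The leading coupling is through the single scale $\Lambda(\varphi)=Z^2M/h^2$. In terms of the canonical scalars $\sigma_i$ and Weyl fermions $\psi_i$, it is

$$
{\cal L}_5=-\tfrac14\,c_{ijkl}\,\sigma_i\sigma_j\,\psi_k\psi_l+{\rm h.c.},\qquad
c_{ijkl}=-\frac{\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}}{\Lambda}.
\tag{3.8}
$$

The sum over flavors gives

$$
|c'|^2\equiv\sum_{ijkl}\Big|\frac{dc_{ijkl}}{d\varphi}\Big|^2=3N_Y(N_Y+2)\Big(\frac{d\Lambda^{-1}}{d\varphi}\Big)^2 .
\tag{3.9}
$$

The friction at frequency $\omega$ is

$$
\Upsilon(\omega)=\frac{1-e^{-\omega/T}}{2\omega}\,G^>(\omega),
\tag{3.10}
$$

where $G^>$ is now the Wightman function of $\partial{\cal L}_5/\partial\varphi$. At fixed $\omega/T$, the leading term in $1/M$ is obtained with free massless propagators. The Appendix gives $G^>(0)=|c'|^2KT^6/(128\pi)$. The limit $\omega\to0$ of the leading term is thus

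$$
\Upsilon=\frac{3K}{256\pi}\,N_Y(N_Y+2)\Big(\frac{d\Lambda^{-1}}{d\varphi}\Big)^2\,T^5 .
\tag{3.11}
$$

All orders in $h$ at the heavy scale are contained in $\Lambda$. At lowest order $Z=1$ and $d\Lambda^{-1}/d\varphi=-h^2/(M\varphi)$, which gives Eq. (1.1). The numerical factor is $3K/256\pi\simeq6.97\times10^{-4}$.

For comparison, Eq. (4.6) of Ref. [7] gives $3.3\times10^{-3}h^4N_Y^2T^3/\varphi^2$ for a light scalar mass of $0.01\,T$. The ratio of Eq. (1.1) to this value is $0.21\,(1+2/N_Y)(T/M)^2$, or about $10^{-4}$ at $M=50\,T$.

Several degenerate $X_a$ coupled to the same operator $Y\!\cdot Y$ give nothing new. An orthogonal rotation leaves only one of them coupled, with $h^2=\sum_ah_a^2$.

A small cubic term can return if the model is changed. If supersymmetry breaking splits the squared scalar masses into $M^2(1\pm\epsilon)$, the potential gains $\tfrac12\epsilon M^2(\chi^2+{\rm h.c.})$. Setting $\chi=-B/M$ turns this into $\tfrac12\epsilon(B^2+{\rm h.c.})$, which gives a cubic term suppressed by $(\varphi\,d\epsilon/d\varphi)^2$. If the light fields have gauge or Yukawa couplings of their own, these acquire a logarithmic dependence on $M$ through loops. That is the known mechanism of Refs. [12,19].

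Finally, at frequencies below the collision rates of the light particles, ladder diagrams must be summed, and they can enhance the friction considerably [12,16]. The result of the next section applies whatever that sum may be.

## IV. APPLICATION

We now ask whether any of these mechanisms can maintain a bath during inflation. With $w=p/\rho$, Eq. (2.7) reads

$$
d\ln\rho=-3(1+w)\,d\ln a+\Big(1-3w-\frac A\rho\Big)\,d\ln M .
\tag{4.1}
$$

Suppose that $\rho>0$ and that the inequalities (2.13) hold between $t_1$ and $t_2$. The first term is then at most $-3\,d\ln a$, and the coefficient of $d\ln M$ is at most $2+b$ in magnitude. Integration gives

$$
\frac{\rho(t_2)}{\rho(t_1)}\le\Big[\frac{a(t_1)}{a(t_2)}\Big]^3e^{(2+b)L},\qquad
L=\int_{t_1}^{t_2}\Big|\frac{\dot M}{M}\Big|\,dt .
\tag{4.2}
$$

The power three cannot be improved, since stable nonrelativistic particles attain it. For $w=1/3$ the right side may be replaced by $[a(t_1)/a(t_2)]^4e^{bL}$. Unlike the argument of Ref. [3], this one uses neither a computed value of $\Upsilon$ nor the thermal correction to the potential.

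It follows that a stage over which the bath suffers no net dilution lasts for a number of e-folds

$$
N_e\le\frac{2+b}{3}\,L .
\tag{4.3}
$$

For example, let $M\propto\varphi$ change monotonically by a factor of one hundred, and let $b\le1$. Then $N_e<5$.

The same equation settles whether a cold universe heats itself. Put $u=\kappa\dot\varphi/H$, the change of $\ln M$ per e-fold. States close to the vacuum need not obey (2.13), so suppose only that these inequalities hold whenever $\rho$ exceeds some fixed level $\rho_0$. If $(2+b)|u|<3$, then $\rho$ is strictly decreasing whenever it lies above $\rho_0$. A bath that starts below $\rho_0$ can therefore never rise above it.

Equation (4.1) also shows what a steady state would require if no inequality is assumed. Setting $d\rho=0$ gives

$$
A=-\frac{4\rho}{u}\quad{\rm if}\ \ w=\frac13,\qquad\qquad
w=-1+\frac{4u}{3(1+u)}\quad{\rm if}\ \ A=0 .
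\tag{4.4}
$$

For $|u|\sim10^{-2}$, steady radiation would need an anomalous trace hundreds of times larger than its own energy density. With no anomaly, the bath would need nearly the equation of state of the vacuum.

One can now see why the usual equations suggested otherwise. They have the steady solution $4H\rho=\Upsilon\dot\varphi^2$, which gives $T>H$ once $\Upsilon$ is made large enough by adding fields. But the same fields increase $\zeta=\Upsilon/9\kappa^2$. On that solution, Eq. (2.10) gives

$$
\frac{|\Pi|}{\rho}=\frac{4\,|1+u|}{3u^2}.
\tag{4.5}
$$

This exceeds $500$ for $|u|\le0.05$, whereas the linear response calculation of $\Upsilon$ requires $|\Pi|\ll\rho$. The solution lies far outside the range in which its own friction coefficient applies. This holds for the pole contribution as well as for the low momentum one.

For a quasi-particle gas, the single scale assumption can be dropped altogether. A Boltzmann equation with any collision term that conserves energy gives $\dot\rho+3H(\rho+p)=\sum_a\int d^3k\,(2\pi)^{-3}n_am_a\dot m_a/E_a$. With $p\ge0$ and $m_a^2/E_a\le E_a$, we find

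$$
\frac{\dot\rho}{\rho}\le-3H+\max_a\Big|\frac{\dot m_a}{m_a}\Big| .
\tag{4.6}
$$

To sustain such a gas through varying masses, some mass must change at a fractional rate of at least $3H$. A mass proportional to a slowly rolling $\varphi$ does not. Masses that repeatedly pass near zero or oscillate can meet this necessary condition [14,20]. Axion-like couplings [21] act by a different mechanism and lie outside our assumptions.

## V. CONCLUSION

When a scalar field sets the only mass scale of its environment, its motion is equivalent to a change of the scale factor, up to the trace anomaly. This extends the problem of Ref. [4] to expanding spacetime and to general states. At zero temperature, the radiation produced by indirect decay is given by Eq. (3.2) and falls as the eighth power of the rate of change.

At low temperature, the cubic dissipation coefficient of the supersymmetric two-stage model came from one of two vertices whose amplitudes cancel. Supersymmetry and a discrete symmetry prevent its return at any finite order, and the leading term is Eq. (3.11).

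For cosmology the more general result is Eq. (4.2). A weakly interacting bath in a single scale model redshifts away during slow roll, however many heavy fields there are. Analyses that use $\Upsilon=C_\varphi T^3/\varphi^2$ to sustain radiation thus cannot take the two-stage model as its microscopic origin. The resummed viscosity of the theory (3.8) remains to be computed, and the inequalities (2.13) remain to be established for strongly interacting baths with running couplings.

## APPENDIX

This Appendix evaluates the two Wightman functions used in Sec. III.

**Zero temperature.** An operator with Euclidean two-point function $C_O/|x|^{2\Delta}$ has the standard spectral weight

$$
G^>(\omega)=\frac{2^{5-2\Delta}\pi^3}{\Gamma(\Delta)\Gamma(\Delta-1)}\,C_O\,\omega^{2\Delta-4},\qquad\omega>0 .
\tag{A1}
$$

The massless Dirac propagator is $(2\pi^2|x|^3)^{-1}$ times a unitary matrix on the $n=4N_\psi$ components. For $(\bar\psi\psi)^2$, the direct contractions give $2n^2$ and the exchange contractions give $-2n$. Thus $C_O=2n(n-1)/(2\pi^2)^4$ with $\Delta=6$, and

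$$
G^>(\omega)=\frac{N_\psi(4N_\psi-1)}{737280\,\pi^5}\,\omega^8 .
\tag{A2}
$$

**Finite temperature.** Let $D$ be the scalar Wightman function, and write the Weyl one as $i\sigma^\mu\partial_\mu D_F$. Then

$$
D,\ D_F=\frac1{4\pi^2r}\int_0^\infty dk\,\sin kr\,\big[(1\pm n_k)e^{-ikt}\pm n_ke^{ikt}\big],
\tag{A3}
$$

with the upper signs and the Bose distribution for $D$, and the lower signs and the Fermi distribution for $D_F$.

The operator $\partial{\cal L}_5/\partial\varphi$ has no self-contractions, by the symmetry (3.6). In its two-point function, the scalar contractions give $2D^2$ and the fermion contractions give $-4\,\partial_\mu D_F\partial^\mu D_F$. The prefactors give $|c'|^2/16$, and the Hermitian conjugate doubles the result. Hence

$$
G^>(x)=-|c'|^2\,D^2\,\partial_\mu D_F\,\partial^\mu D_F .
\tag{A4}
$$

As a check of the normalization, at $T=0$ Eqs. (A1) and (A4) give $|c'|^2\omega^6/(294912\pi^5)$. This equals $\tfrac12|c'|^2$ times the massless four-body phase space $\omega^4/(24576\pi^5)$ times the mean squared invariant mass $\omega^2/6$ of the fermion pair.

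At $\omega=0$ we may shift the time contour by $-i/2T$. The bracket in Eq. (A3) becomes $\cos kt/\sinh(k/2T)$ for bosons and $-i\sin kt/\cosh(k/2T)$ for fermions. With $r$ and $t$ measured in units of $1/\pi T$, the $k$ integrals give $D=T^2P/8r$ and $D_F=-iT^2Q/8r$, where

$$
\begin{aligned}
P&=\tanh(r+t)+\tanh(r-t)=\frac{2\sinh r\cosh r}{U},\\
Q&={\rm sech}(r-t)-{\rm sech}(r+t)=\frac{2\sinh r\sinh t}{U},\qquad U=\cosh^2r+\sinh^2t .
\end{aligned}
\tag{A5}
$$

Therefore

$$
G^>(\omega=0)=\frac{|c'|^2T^6}{1024\pi}\,I,\qquad
I=\int_0^\infty dr\int_{-\infty}^\infty dt\;P^2\,\partial_\mu\frac Qr\,\partial^\mu\frac Qr .
\tag{A6}
$$

The integrand decays exponentially away from the light cone and as $r^{-3}$ along it, so $I$ converges absolutely.

Both $P/r$ and $Q/r$ solve the wave equation, and any solution $F$ obeys $\partial_\mu F\partial^\mu F=\tfrac12\Box F^2$. Two integrations by parts then show that $I$ is unchanged under $P\leftrightarrow Q$. For a function $F=F_+(r+t)+F_-(r-t)$ one has

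$$
\partial_\mu\frac Fr\,\partial^\mu\frac Fr=-\frac{4F_+'F_-'}{r^2}+\frac{\partial_rF^2}{r^3}-\frac{F^2}{r^4}.
\tag{A7}
$$

Here $F_+'F_-'$ equals $1/U^2$ for $P$ and $(\sinh^2t-\sinh^2r)/U^2$ for $Q$. We average the two forms of $I$ and integrate the term $\partial_r(P^2Q^2)/2r^3$ by parts, which gives

$$
I=8\int_0^\infty\!dr\int_{-\infty}^\infty\!dt\,\frac{\sinh^2r}{U^4}
\left[\frac{\cosh^2r\sinh^2r-(1+\cosh^2r)\sinh^2t}{r^2}+\frac{\cosh^2r\sinh^2r\sinh^2t}{r^4}\right].
\tag{A8}
$$

Put $x=2r$, $S=\sinh x$, $C=\cosh x$ and $J_n=\int dt\,U^{-n}$. The first of these integrals is $J_1=2x/S$. Differentiation with respect to $\cosh^2r$ gives $J_{n+1}=-\frac{2}{nS}\,dJ_n/dx$, so that

$$
J_3=\frac{4\,[x(2C^2+1)-3CS]}{S^5},\qquad
J_4=\frac{8\,[x(6C^3+9C)-S(11C^2+4)]}{3S^7}.
\tag{A9}
$$

We also have $\int dt\,U^{-4}\sinh^2t=J_3-\tfrac12(C+1)J_4$. Substitution in Eq. (A8) yields $I=8\int_{-\infty}^\infty f(x)\,dx$, with

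$$
\begin{aligned}
f(x)={}&\frac1x\Big[\frac2S+\frac{15}{S^3}+\frac{16+4C}{S^5}\Big]
-\frac1{3x^2}\Big[\frac{13C+4}{S^2}+\frac{48C+12}{S^4}\Big]\\
&-\frac1{x^3}\Big[\frac4S+\frac{6+4C}{S^3}\Big]
+\frac1{x^4}\Big[\frac43+\frac{4+6C}{S^2}\Big].
\end{aligned}
\tag{A10}
$$

This function is even, and it is regular at $x=0$ because the integrand of Eq. (A8) is. Its integral along the line ${\rm Im}\,x=(n+\tfrac12)\pi$ is $O(1/n)$. The contour can thus be closed in the upper half plane, where the poles lie at $z=i\pi n$ for $n\ge1$.

Near such a pole put $x=z+y$ and $\nu=(-1)^n$, so that $S=\nu\sinh y$ and $C=\nu\cosh y$. Up to regular terms, $\sinh^{-1}y$ and $\sinh^{-2}y$ reduce to $1/y$ and $1/y^2$, where the exponents denote powers, and

$$
\frac1{\sinh^3y}\to\frac1{y^3}-\frac1{2y},\qquad
\frac1{\sinh^4y}\to\frac1{y^4}-\frac2{3y^2},\qquad
\frac1{\sinh^5y}\to\frac1{y^5}-\frac5{6y^3}+\frac3{8y}.
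\tag{A11}
$$

The terms containing $\cosh y$ follow by differentiation. The residues of the four groups in Eq. (A10) are, in order,

$$
\begin{aligned}
&\frac{16\nu+4}{z^5}+\frac{5\nu-4}{3z^3}+\frac{\nu}{2z},&\qquad
&\frac{64\nu+16}{z^5}+\frac{10\nu-8}{3z^3},\\
&-\frac{36\nu+24}{z^5}-\frac{\nu}{z^3},&
&-\frac{24\nu+16}{z^5}.
\end{aligned}
\tag{A12}
$$

Their sum is $\nu/(2z)+(\nu-1)(4/z^3+20/z^5)$. Multiplying by $2\pi i$ and summing over $n$, we find

$$
\frac I8=\sum_{n\ge1}\frac{(-1)^n}{n}+\sum_{n\ {\rm odd}}\Big(\frac{16}{\pi^2n^3}-\frac{80}{\pi^4n^5}\Big)
=-\ln2+\frac{14\zeta_3}{\pi^2}-\frac{155\zeta_5}{2\pi^4}=K .
\tag{A13}
$$

Equation (A6) then gives $G^>(0)=|c'|^2KT^6/(128\pi)$, as used in Eq. (3.11).
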